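\documentclass[reqno]{amsart}

\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Or}{{\mathcal O}}
\newcommand{\F}{{\mathfrak F}}
\newcommand{\No}{{\mathfrak N}}
\newcommand{\Hi}{{\mathcal H}}
\newcommand{\Lo}{{\mathcal L}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\V}{{\mathcal V}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title[Discrete approximation of the Bj\"orling problem for arbitrary data]{Second order discrete approximation of the Bj\"orling problem for arbitrary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
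We approximate the solution of the Bj\"orling problem by discrete minimal surfaces in the sense of Bobenko and Pinkall, on any compact part of its domain and without genericity assumptions. The given curve may touch or follow curvature lines, and it may pass through umbilics. On graded meshes of size $\eps$ with $\Or(\eps^{-2})$ faces, the error in positions and normals is $\Or(\eps^2)$, uniformly up to the umbilics. This order is optimal. If the curve contains no umbilic, then all difference quotients can be approximated to the same order near the whole curve. Around a generic umbilic, a topological obstruction limits the first difference quotients to the order $\eps$, which our construction attains.
\end{abstract}

\maketitle

\section{Introduction}
Let $\F_0:[t_-,t_+]\to\R^3$ be a regular real-analytic curve and let $\No_0$ be a real-analytic unit normal field along it. The \emph{Bj\"orling problem} asks for a minimal surface that contains $\F_0$ and has the normals $\No_0$ there. Its solution is given by a formula of Schwarz, see~\cite{DHKW92}.

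B\"ucking and Matthes~\cite{BM24} approximated this solution by the discrete minimal surfaces of Bobenko and Pinkall~\cite{BP96,BP99}. Building on~\cite{Ma05}, they obtained convergence of all difference quotients with an error of order $\eps^2$; see~\cite{BM16} for a related result on isothermic surfaces. Their theorem applies in a small neighborhood of a point where $\dot\F_0$ and $\dot\No_0$ are not parallel. This excludes tangencies with curvature lines, and it excludes umbilics. For orthogonal circle patterns, approximation of conformal maps on compact sets goes back to Schramm~\cite{Sch97}, see also~\cite{Bu08}. It was used in~\cite{BHS06} to approximate minimal surfaces without umbilics to first order.

In this article we prove second order convergence for all Bj\"orling data, on every compact subset of a simply connected domain of the solution. Umbilics and branch points of any order are allowed. We also determine when the difference quotients can converge to second order as in~\cite{BM24}. This is possible along the whole curve if $\dot\No_0$ does not vanish. Near a zero of $\dot\No_0$ it is impossible for discrete Gauss maps without folds, and near a generic zero it is impossible altogether. The obstruction is felt at a fixed distance from the umbilic.

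Our approach differs from~\cite{BM24}, where the discrete Gauss map is obtained by an explicit evolution from the curve. We write down an approximate solution of the cross-ratio equation and correct it by a contracting iteration, each step of which is a linear boundary value problem. Apart from finitely many constants, the input consists of $\Or(\log\frac1\eps)$ derivatives of the data at one point, see Remark~\ref{remJets}.

Several tools are taken from the literature: the Hirota form of the cross-ratio equation~\cite{BMS05}, the relation between energy and area in linear discrete complex analysis~\cite{Me08,Sk13}, and the discrete power function~\cite{AB00,BI16}, which serves as the model of an umbilic. Mesh grading at singular points is a classical device for finite elements~\cite{BKP79}. In our setting it causes two difficulties. First, mesh lines cannot end, so the grading produces extremely thin faces across the whole surface. Second, the umbilics create a component that alternates from vertex to vertex. We describe this component by a second holomorphic function, defined on a mesh with reciprocal edge lengths.

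The results are stated in Section~\ref{secMesh}, where the meshes are constructed. Section~\ref{secCR} contains the correction step and Section~\ref{secApprox} the approximate solution. Convergence is proved in Section~\ref{secConv} and optimality in Section~\ref{secOpt}.

\section{From Bj\"orling data to curvature line meshes}\label{secMesh}

\subsection{Representation formulas and main results}
We assume that $\No_0$ is not constant, since otherwise the solution is a plane. Let $\D\subset\C$ be any simply connected domain containing $[t_-,t_+]$ to which $\Phi=\dot\F_0-i\No_0\times\dot\F_0$ extends holomorphically. The solution of the Bj\"orling problem is $\F=\F_0(t_-)+\Re\int_{t_-}^z\Phi\,dz$. Put
\[
g=\frac{\Phi_3}{\Phi_1-i\Phi_2},\qquad Q=\tfrac12(\Phi_1-i\Phi_2)\,dz\,dg .
\]
Then $g$ is meromorphic, and $Q\not\equiv0$ is a holomorphic quadratic differential whose zeros are the umbilics and the branch points of $\F$. The \emph{order} of an umbilic is its order as a zero of $Q$. A point $t$ of the curve is an umbilic if and only if $\dot\No_0(t)=0$. The branches of $p=u+iv=\int\sqrt Q$ are conformal curvature line coordinates. With $g'=dg/dp$ we have
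\begin{equation}\label{eq:W}
d\F=\Re\Big[\frac{\rho(g,g)}{g'}\,dp\Big],\qquad \No=\sigma(g),
\end{equation}
where
\[
\rho(G,\tilde G)=\big(1-G\tilde G,\ i(1+G\tilde G),\ G+\tilde G\big),\qquad
\sigma(G)=\frac{(2\Re G,\ 2\Im G,\ |G|^2-1)}{1+|G|^2}.
\]
After a rotation of $\R^3$ we may assume that all poles of $g$ are simple and that $Q\neq0$ at the poles.

A \emph{mesh} is an edge-to-edge decomposition of a closed topological disc $P\subset\D$ into finitely many faces, each of which is mapped by a branch of $p$ homeomorphically onto a rectangle with sides parallel to the axes. The zeros of $Q$ in $P$ are required to be interior vertices. A zero of order $k$ then belongs to $2k+4$ faces. Elsewhere a mesh is locally a rectangular lattice as in~\cite{BM24}. For an edge $e$ from $z$ to $\tilde z$ we write
\[
\Delta_ef=f(\tilde z)-f(z),\qquad \Sigma_ef=f(\tilde z)+f(z),\qquad |e|=|\Delta_ep| .
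\]

\begin{dfn}[\cite{BP96,BP99}]
A \emph{CR-mapping} is a map $G$ from the vertices to $\C\cup\{\infty\}$ whose four values on each face are distinct and have the same cross-ratio $\frac{(G_1-G_2)(G_3-G_4)}{(G_2-G_3)(G_4-G_1)}$ as the four values of $p$. It determines a \emph{discrete minimal surface} $\F^\eps$, up to translation, with normals $\No^\eps=\sigma(G)$ by
\begin{equation}\label{eq:dW}
\Delta_e\F^\eps=\Re\Big[\frac{(\Delta_ep)^2}{\Delta_eG}\,\rho\big(G(z),G(\tilde z)\big)\Big]
=2(\Delta_ep)^2\frac{\Delta_e\No^\eps}{|\Delta_e\No^\eps|^2}.
\end{equation}
\end{dfn}

A family of meshes, indexed by $\eps\to0$, is called \emph{regular} if there are $\Or(\eps^{-2})$ faces and their diameters in $\D$ are $\Or(\eps)$. A family of CR-mappings is \emph{unfolded} near a point if all faces in a fixed neighborhood of that point are mapped to convex, positively oriented quadrilaterals in $\C$. Throughout, $\eps=1/N$ for a sufficiently large integer $N$. Constants $C$, and those implicit in $\Or$ and $\asymp$, do not depend on $\eps$.

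\begin{thm}\label{thmMain}
For arbitrary Bj\"orling data and every compact set $K\subset\D$ there are a regular family of meshes covering $K$ and discrete minimal surfaces $\F^\eps$ on them with the following properties.
\begin{enumerate}[(a)]
\item At all vertices, including the umbilics and branch points,
\[
|\F^\eps-\F|+|\No^\eps-\No|\le C\eps^2 .
\]
After bilinear interpolation on the faces, the same bound holds on all of $K$.
\item Outside any fixed neighborhood of the zeros of $Q$, all edges satisfy $|\Delta_e\F^\eps-\Delta_e\F|\le C\eps|e|$. Near the zeros of $Q$ the CR-mappings are unfolded.
\end{enumerate}
\end{thm}

\begin{thm}\label{thmSmooth}
Suppose that $Q$ has no zeros in $\D$ and that $\No$ omits a value. Then the meshes in Theorem~\ref{thmMain} can be chosen to consist of equal squares, in such a way that the difference quotients of every order of $\F^\eps-\F$ and $\No^\eps-\No$ are $\Or(\eps^2)$. This applies to a neighborhood of the whole interval $[t_-,t_+]$ whenever $\dot\No_0$ has no zero.
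\end{thm}

Neither of the rates in Theorem~\ref{thmMain} can be improved.

\begin{thm}\label{thmOpt}
Let $\F^\eps$ be any discrete minimal surfaces on a regular family of meshes covering a nonempty open set $U\subset\D$. Then the following holds for small $\eps$.
\begin{enumerate}[(a)]
\item At some vertex, $|\F^\eps-\F|+|\No^\eps-\No|\ge C^{-1}\eps^2$.
\item Let $o\in U$ be an umbilic of order $k$. Assume that $k$ is not divisible by $4$, or that the CR-mappings are unfolded near $o$. Then there is a fixed compact set $A\subset U$ without zeros of $Q$ such that
\[
\max_{z\in A}|\No^\eps(z)-\No(z)|+\max_{e\subset A}\frac{|\Delta_e\F^\eps-\Delta_e\F|}{|e|}\ge C^{-1}\eps ,
\]
where $z$ runs over vertices and $e$ over edges.
\end{enumerate}
\end{thm}

We do not decide whether (b) holds for folded CR-mappings when $4$ divides $k$. As in~\cite{BM24}, the period problem for closed curves is not considered.

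\subsection{Construction of graded meshes}\label{secGraded}

\begin{lemma}\label{lemBase}
There is a mesh of a disc $P\supset K\cup[t_-,t_+]$ such that all poles of $g$ in $P$ are interior vertices.
\end{lemma}
\begin{proof}
Take a smooth Jordan curve in $\D$ that encloses $K\cup[t_-,t_+]$ and avoids the zeros of $Q$ and the poles of $g$. Approximate it by a simple closed polygon of horizontal and vertical arcs, and let $P$ be the enclosed disc. Mark the corners of $P$ and the zeros and poles in $P$. From each marked point draw all horizontal and vertical rays into $P$, until they meet a marked point or $\partial P$.

In a simply connected domain, a trajectory of a holomorphic quadratic differential is not closed and meets each orthogonal arc at most once~\cite[\S14]{St84}. Since $P$ is covered by finitely many rectangles, all rays therefore have finite length. They cut $P$ into flat pieces with geodesic sides. All angles are $\pi/2$, and every boundary component of a piece has a corner. By the Gauss--Bonnet formula each piece is a rectangle. The decomposition is edge-to-edge, because at every vertex all rays into $P$ have been drawn.
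\end{proof}

We fix this \emph{base mesh} and cut each of its faces along the two midlines into four \emph{quarters}. Each quarter contains one base vertex $o$. We translate $p$ and multiply it by a power of $i$, so that the quarter becomes $[0,\ell_1]\times[0,\ell_2]$ with $o$ at the origin. This preserves cross-ratios. It changes \eqref{eq:W} and \eqref{eq:dW} at most by a common sign, which we suppress.

Let $\beta=2/(k_{\max}+2)$, where $k_{\max}\ge0$ is the largest vanishing order of $Q$ in $P$. Fix $0<r_0\le1$ such that all $\ell_1,\ell_2$ are at least $2r_0$. For $0\le j\le J+1$ put
\[
J=\Big\lceil\frac4\beta\log_2N\Big\rceil,\qquad r_j=2^{-j}r_0,\qquad q_j=\big(1+\min\{j,J+1-j\}\big)^2,\qquad N_j=\lceil N/q_j\rceil .
\]
Note that
\begin{equation}\label{eq:J}
2^{-J}\le2^{-\beta J}\le N^{-4}.
\end{equation}
Split each side $[0,\ell]$ of a quarter into
\[
I_0=[r_0,\ell],\qquad I_j=[r_j,r_{j-1}]\quad(1\le j\le J),\qquad I_{J+1}=[0,r_J],
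\]
and divide $I_j$ into $N_j$ equal intervals. The product grids on the quarters fit together to a mesh $\Omega^\eps$.

The intervals in $I_j$ have length $\asymp r_jq_j/N$, and $q_i\le(1+|i-j|)^2q_j$. Consequently:
\begin{equation}\label{eq:mono}
\parbox{0.85\textwidth}{consecutive intervals have comparable lengths, and each interval is at most $C$ times as long as any interval further away from $o$.}
\end{equation}
A face in $I_i\times I_{i'}$ has \emph{level} $\min\{i,i'\}$. The faces of level $J+1$ form the \emph{core} of the quarter. They are squares of side $h=r_J/N$. For any face we denote by $a$ and $b$ its width and height, by $d$ their maximum, and by $r$ the value of $|p|$ at its center. On level $j\le J$ we have
\begin{equation}\label{eq:dr}
r\asymp r_j,\qquad d/r\le Cq_j/N .
\end{equation}
Since $\sum_jN_j\le CN$, there are $\Or(N^2)$ faces. Since $|dz|\le C|p|^{\beta-1}|dp|$, their diameters in $\D$ are $\Or(1/N)$ by \eqref{eq:J} and \eqref{eq:dr}. So the family $\Omega^\eps$ is regular.

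We color the vertices alternately black and white, and set $s=1$ on black and $s=-1$ on white vertices. Each base edge is divided into an even number of intervals, so all base vertices may be taken black. A \emph{color constant} is a function that is constant on each color class.

\subsection{The reciprocal mesh}
To an interval of length $a$ we assign the reciprocal length $a^*=\kappa/a$, where $\kappa^{-1}=\sum_{j\ge1}N_j^2/|I_j|\asymp N^2/r_J$. The reciprocal lengths in $[0,r_0]$ then add up to $1$, and
\begin{equation}\label{eq:dual}
a^*\le Ch^*\asymp\frac1N,\qquad \frac{a^*}{b^*}=\frac ba,\qquad \sum_{\text{level }j}a^*b^*\le C2^{j-J}.
\end{equation}
For a mesh point $u$ let $u^*$ be the sum of the reciprocal lengths in $[0,\min\{u,r_0\}]$. Put $p^*=u^*+iv^*\in[0,1]^2$. A face of level at least $1$ becomes a rectangle with sides $a^*,b^*$. In the core we have $p^*/h^*=p/h$.

Let $P^*$ be the flat disc obtained from $P$ by replacing every quarter with a unit square. It does not depend on $\eps$, and $p^*$ maps the vertices of $\Omega^\eps$ into it.

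\section{Cross-ratio equation: discrete mappings from approximate solutions}\label{secCR}

\subsection{The Hirota form}
Number the vertices of a face counterclockwise, so that $p_2-p_1=a$ and $p_4-p_1=ib$. For a function $x$ on the vertices put
\[
\delta_1x=\tfrac12(x_2+x_3-x_1-x_4),\qquad \delta_2x=\tfrac12(x_3+x_4-x_1-x_2).
\]
These quantities depend only on the differences along the two diagonals, so they vanish for color constants. We write
\[
|\delta x|=|\delta_1x|+|\delta_2x|,\qquad |\nabla x|^2=\frac ba|\delta_1x|^2+\frac ab|\delta_2x|^2,
\]
and $\|\cdot\|$ denotes the unweighted $\ell^2$-norm over the faces.

Following~\cite{BMS05}, consider the edge form $\theta_e=e^{\Sigma_ex}\Delta_ep$. Its sum around a face equals
\[
2e^{(x_1+x_2+x_3+x_4)/2}\,(ib\sinh\delta_1x-a\sinh\delta_2x).
\]
Hence $\theta$ is closed if and only if
\begin{equation}\label{eq:H}
\Hi(x):=\sqrt{b/a}\,\sinh\delta_1x+i\sqrt{a/b}\,\sinh\delta_2x=0 .
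\end{equation}
In this case a primitive $G$ of $\theta$ is a CR-mapping. Indeed, the exponentials cancel in the cross-ratio. The four values are distinct because $\theta_e\neq0$ and the cross-ratio $-a^2/b^2$ is not $1$.

Let $\Lo=\sqrt{b/a}\,\delta_1+i\sqrt{a/b}\,\delta_2$. For bounded $|\delta x|$ and $|\delta y|$, the estimate $\cosh t-1=\Or(t^2)$ gives
\begin{equation}\label{eq:cubic}
|\Hi(x+y)-\Hi(x)-\Lo y|\le C\big(|\delta x|+|\delta y|\big)^2|\nabla y|,
\end{equation}
uniformly in the aspect ratio.

\subsection{Existence of an exact solution}
We remove the poles of $g$ from the vertex set, and the four faces around each pole from the set of faces. Let $\V$ be the space of complex functions on the remaining vertices that are constant on the black boundary vertices of $P$ and constant on the four neighbors of each pole, modulo color constants. Then $\|\nabla\cdot\|$ is a norm on $\V$.

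In the next lemma, $x^0$ need only be given face by face, with respect to a coordinate $p$ on that face.

\begin{lemma}\label{lemSolve}
Put $c_1=\cosh\delta_1x^0$ and $c_2=\cosh\delta_2x^0$. Assume that on all faces
\begin{equation}\label{eq:ell}
|\delta x^0|\le C_0,\qquad |c_2|\ge C_0^{-1},\qquad \Re(c_1/c_2)\ge C_0^{-1},
\end{equation}
and that $\max|\delta\phi|\le M\|\nabla\phi\|$ for all $\phi\in\V$. If $M\|\Hi(x^0)\|$ is sufficiently small in terms of $C_0$, then there is $\phi\in\V$ with
\[
\Hi(x^0+\phi)=0,\qquad\|\nabla\phi\|\le C\|\Hi(x^0)\|,
\]
where $C$ depends only on $C_0$. The solution depends continuously on $x^0$.
\end{lemma}
\begin{proof}
For $\phi\in\V$ let $U_1=\sqrt{b/a}\,\delta_1\phi$ and $U_2=\sqrt{a/b}\,\delta_2\phi$. The linearization of $\Hi$ at $x^0$ is $\Lo_0\phi=c_1U_1+ic_2U_2$. The number
\[
\Im(\overline{U_1}U_2)=\tfrac12\Im\big(\overline{(\phi_3-\phi_1)}(\phi_4-\phi_2)\big)
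\]
is the signed area of the quadrilateral $\phi_1\phi_2\phi_3\phi_4$. On a removed face this area vanishes for any value at the pole, because the two white values agree. So the sum over the faces is the signed area of the image of $\partial P$. That is zero, because every second vertex of the image is the same point. Therefore
\[
\sum\Re(c_1/c_2)\,|U_1|^2=\Re\sum\overline{U_1}\,\Lo_0\phi/c_2 .
\]
This bounds $\|U_1\|$, and then $\|U_2\|$, by $C\|\Lo_0\phi\|$.

Suppose that the full mesh has $F$ faces, $2m$ boundary edges and $n$ poles. By Euler's formula it has $F+m+1$ vertices. Hence
\[
\dim\V=(F+m+1-n)-(m-1)-3n-2=F-4n,
\]
which is the number of remaining faces. So $\Lo_0$ is bijective, with $\|\nabla\Lo_0^{-1}f\|\le C_1\|f\|$.

Consider the map $\phi\mapsto\phi-\Lo_0^{-1}\Hi(x^0+\phi)$ on the ball $\|\nabla\phi\|\le2C_1\|\Hi(x^0)\|$. Its derivative has norm at most $C\max|\delta\phi|\le CM\|\Hi(x^0)\|\le\frac12$. Thus it is a contraction of this ball, and the claims follow.
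\end{proof}

\subsection{Two estimates on the graded mesh}
The aspect ratios in $\Omega^\eps$ are as large as a high power of $N$. Nevertheless, only one factor $N$ is lost in the maximum norm, and none is lost for averages along mesh lines. A \emph{segment} is a straight path of edges in one quarter.

\begin{lemma}\label{lemPoinc}
Every function $\phi$ on the vertices of $\Omega^\eps$ can be normalized, by adding a color constant that depends linearly on $\phi$, so that
\begin{align}
\max|\phi|&\le CN\|\nabla\phi\|,\label{eq:sup}\\
\sum_{e\subset S}|e|\,|\Sigma_e\phi|&\le C(1+j)\,r_j\,\|\nabla\phi\|\label{eq:trace}
\end{align}
for every segment $S$ contained in the union of the faces of level at least $j$.
\end{lemma}
\begin{proof}
At a pole we give $\phi$ the value of one diagonal neighbor and restore the four faces. The new diagonal differences are sums of boundedly many diagonal differences of nearby squares. So $\|\nabla\phi\|$ grows at most by a constant factor. Assume $\|\nabla\phi\|=1$ and consider one quarter.

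Index its vertices by $(m,n)$ with $0\le m,n\le CN$. By \eqref{eq:mono}, the faces next to the diagonal $m=n$ have bounded aspect ratio. By the Cauchy--Schwarz inequality, $\phi$ has total variation $\Or(\sqrt N)$ along each of the lines $m-n=-1,0,1$. Subtract a color constant so that $\phi_{0,0}=\phi_{1,0}=0$; then $|\phi_{0,1}|\le C$. For $m>n$ we have
\[
(-1)^n\phi_{n,n}-(-1)^m\phi_{m,n}=\sum_{l=n}^{m-1}(-1)^l\Big(\phi_{l,l}+\phi_{l+1,l}-2\sum_{n'=n}^{l-1}\delta_2\phi(l,n')\Big),
\]
where faces are labelled by their lower left vertices. The alternating sum of the first two terms is $\Or(\sqrt N)$. The double sum runs over $\Or(N^2)$ faces with $b\le Ca$. On these faces $|\delta_2\phi|\le C|\nabla\phi|$, so the double sum is $\Or(N)$. The case $m<n$ is symmetric. Thus on each quarter $\phi$ differs from a color constant by $\Or(N)$.

Next consider the blocks $B_i=(I_i\cup I_{i+1})^2$, $0\le i\le J$. Their faces have bounded aspect ratio. By the Poincar\'e inequality on the black and on the white lattice, the mean square deviation of $\phi$ from its black and white means on $B_i$ is $\Or(1)$. Consecutive blocks share a fixed fraction of their vertices, so their means differ by $\Or(1)$. Let $\nu$ be the sum of the two means on $B_0$. It follows that for each $i\le J+1$ some row of $I_i\times I_i$ satisfies
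\[
\sum|e|\,|\Sigma_e\phi-\nu|\le C(1+i)r_i .
\]
From the bottom edge to the top edge of a face, $\Sigma_e\phi$ changes by $2\delta_2\phi$. Let $i\ge j$, and move this row vertically within the faces of level at least $j$. The sum changes by at most
\[
2\sum a|\delta_2\phi|\le2\Big(\sum ab\Big)^{1/2}\le C\sqrt{r_ir_j},
\]
where we sum over the faces that are crossed. Summation over $i\ge j$ gives \eqref{eq:trace} for horizontal segments, with $\Sigma_e\phi-\nu$ in place of $\Sigma_e\phi$. Vertical segments are symmetric.

Applying this with $j=0$ to the common side of two quarters, we see that their constants $\nu$ differ by $\Or(1)$. Now normalize $\phi$ so that both means vanish on the block $B_0$ of one fixed quarter. Since the number of quarters is fixed, both estimates follow.
\end{proof}

\section{Construction and consistency of the approximate solution}\label{secApprox}

\subsection{The model at a zero of $Q$}
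Identify $\Z_{\ge0}^2$ with the points $w=m+in$, which are black if $m+n$ is even. For $0<\gamma<2$ let $Z^\gamma$ be the discrete power function on this quadrant. We use the following known facts.
\begin{enumerate}[(i)]
\item $Z^\gamma$ is a CR-mapping with $Z^\gamma(0)=0$, $Z^\gamma(1)=1$ and $Z^\gamma(i\bar w)=e^{i\pi\gamma/2}\overline{Z^\gamma(w)}$, and it is real on the real axis. Its faces are kites, and adjacent kites have disjoint interiors. The edges at a black vertex have equal length, and the angles at white vertices are $\pi/2$. See~\cite[Definition~3, Theorem~1, Proposition~1]{AB00}.
\item $Z^\gamma(w)=C_\gamma w^\gamma(1+\Or(|w|^{-2}))$ as $|w|\to\infty$, with $C_\gamma>0$. See~\cite[Theorem~1]{BI16}.
\item The graph Laplacian of a square lattice has a fundamental solution
\[
\Gamma(w)=\tfrac1{2\pi}\log|w|+\mathrm{const}+\Gamma_2(w)+\Or(|w|^{-4}),
\]
where $\Gamma_2$ is a constant multiple of $\Re(w^4)/|w|^6$. See~\cite{KS04}.
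\end{enumerate}
The next lemma gains one order of decay over what (ii) gives directly.

\begin{lemma}\label{lemModel}
For $-\frac12<c<\frac12$ there is a solution $\Lambda$ of \eqref{eq:H} on $\Z_{\ge0}^2$ that is real on black and imaginary on white vertices. Its differences along white diagonals have modulus less than $\pi/2$. The function
\[
\zeta(w)=\Lambda(w)-c\log w-s(w)\,c\log\bar w\qquad(w\ne0)
\]
satisfies $\zeta(m)=\zeta(im)$ and $|\zeta(w)|\le C/|w|$, and for $n\ge2$
\begin{equation}\label{eq:zeta}
\|\nabla\zeta\|_{\ell^2(|w|\ge n)}\le Cn^{-2},\qquad \|\zeta\|_{\ell^2(|w|\ge n)}\le Cn^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\gamma=1+2c$. By (i), all kites are positively oriented. On each edge we therefore have $\Delta_eZ^\gamma/\Delta_ew=e^{\lambda+i\vartheta}$, where the real numbers $\lambda$ and $\vartheta$ depend only on the black and on the white endpoint, respectively. If we turn counterclockwise about a black vertex $w$ through the kite with opposite vertex $w'$, then $\vartheta$ increases by $f(\lambda(w')-\lambda(w))$, where
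\[
f(t)=2\arctan e^t-\tfrac\pi2=t+\Or(t^3),\qquad |f|<\tfrac\pi2 .
\]
The four increments around an interior black vertex add up to a multiple of $2\pi$. The two increments at a black vertex $w\neq0$ on an axis add up to a multiple of $\pi$. As $|f|<\pi/2$, both sums vanish. So $\vartheta$ has a real branch with these increments, equal to $0$ on the real axis and to $\pi c$ on the imaginary axis. Put $\Lambda=\lambda-\log(\gamma C_\gamma)$ on black and $\Lambda=i\vartheta$ on white vertices. Now (i) and (ii) give all claims except \eqref{eq:zeta}.

Extend $\lambda$ by reflection in the axes to the black lattice $(1+i)\Z[i]$. The extension is invariant under $w\mapsto iw$. The sum $\sum_{w'\sim w}f(\lambda(w')-\lambda(w))$ equals $4\pi c$ at $w=0$ and vanishes elsewhere. For neighbors $y,y'$ put $V(y,y')=t-f(t)$, where $t=\lambda(y')-\lambda(y)$. Then $V$ is antisymmetric and $|V(y,y')|\le C(1+|y|)^{-3}$. Define
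\[
\psi(w)=\sum_{\{y,y'\}}V(y,y')\big(\Gamma(w-y)-\Gamma(w-y')\big).
\]
The function $\lambda-4\pi c\,\Gamma-\psi$ is bounded and discrete harmonic, hence constant.

It suffices to treat large $n$. Split $\psi=\psi_1+\psi_2$, where $\psi_1$ collects the pairs $\{y,y'\}$ whose midpoint has modulus at most $n/4$. By Plancherel's theorem, the map from $V$ to the lattice gradient of $\psi$ is an orthogonal projection in $\ell^2$. So the gradient of $\psi_2$ has norm $\Or(n^{-2})$.

In $\psi_1$, rotational invariance allows us to replace $\Gamma(w-y)$ by
\[
\frac14\sum_{l=0}^3\Gamma(w-i^ly)=\frac1{8\pi}\log|w^4-y^4|+\mathrm{const}+\Gamma_2(w)+\Or\big((1+|y|)^2|w|^{-4}\big),
\]
where $|w|\ge n/2$. The mixed difference of this expression in $w$ and $y$ is $\Or((1+|y|)^2|w|^{-4})$. Hence the gradient of $\psi_1$ is $\Or(n|w|^{-4})$, and its norm on $|w|\ge n/2$ is $\Or(n^{-2})$. Moreover, the gradient of $4\pi c\,\Gamma-2c\log|w|$ is $\Or(|w|^{-3})$. This proves the first bound in \eqref{eq:zeta} for the black diagonals.

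On each face, the increments of $\vartheta$ and $\arg w$ along the white diagonal agree up to $\Or(|w|^{-3})$ with those of $\lambda$ and $\log|w|$ along the black diagonal. So the bound holds for the white diagonals too. Finally, write $\zeta(w)$ as the sum of its differences along the ray $w+l(1+i)$, $l\ge0$. Minkowski's inequality gives $\|\zeta\|_{\ell^2(|w|\ge n)}\le C\sum_{l\ge0}(n+l)^{-2}\le C/n$.
\end{proof}

\subsection{Definition of the approximate solution}
On a quarter with base vertex $o$ choose a branch of $X=\frac12\log g'$. Then
\begin{equation}\label{eq:X}
X=c\log p+R(p),\qquad |R^{(n)}(p)|\le C_n|p|^{\beta-n}\quad(n\ge1).
\end{equation}
Here $c=-1$ at a pole of $g$, and $c=0$ if $o$ is neither a pole nor a zero of $Q$. At a zero of order $k$, the form $dg$ vanishes to some order $l$ with $0\le l\le k$, and $p^{2/(k+2)}$ is a local coordinate. So \eqref{eq:X} holds there with $c=(2l-k)/(2k+4)$, and $|2c|\le1-\beta$.

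At the zeros of $Q$ we put $c^*=c$ and take $\Lambda$ and $\zeta$ from Lemma~\ref{lemModel}. At all other base vertices we put $c^*=0$, $\zeta=0$ and $\Lambda=c\log w$.

Next we define a function on $P^*$. The double of $P^*$ is a closed flat surface with cone points, which is conformally a sphere. By Hermite interpolation it carries a rational one-form $dY$ with two properties. It has no poles in $P^*$ other than base vertices, and $dY-c^*dp^*/p^*$ vanishes to a prescribed high order at every base vertex. (We allow a pole of high order in the other half of the double.) If the prescribed order is large enough, then on each unit square a primitive has the form
\begin{equation}\label{eq:Y}
Y=c^*\log p^*+R^*(p^*),\qquad |R^{*(n)}(p^*)|\le C|p^*|^{3-n}\quad(n=1,2,3).
\end{equation}
It does not depend on $\eps$.

For a vertex of the quarter, let $T=\sum(\Delta_ep)^3$, summed along any path from $o$ to this vertex in the quarter. Put
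\[
W=\frac{c-c^3}{6p^3},
\]
which vanishes identically unless $o$ is a zero of $Q$. Fix a smooth function $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. Let $\chi_0=\chi(|p|/r_J)$ and $\chi_1=\chi(|p|/r_0)-\chi_0$. Our approximate solution is
\begin{equation}\label{eq:x0}
x^0=X(p)+\chi_1TW+s\,\overline{Y(p^*)}+\chi_0\,\zeta(p/h).
\end{equation}
For $|p|\le r_J/2$ this reads
\begin{equation}\label{eq:x0core}
\begin{split}
x^0&=\Lambda(p/h)+\big(c\log h+R(0)\big)+s\big(c^*\log h^*+\overline{R^*(0)}\big)+y,\\
y&=R-R(0)+s\,\overline{\big(R^*-R^*(0)\big)} .
\end{split}
\end{equation}
We use \eqref{eq:x0core} to define $x^0(o)$ if $o$ is not a pole. At the four neighbors of a pole we replace $y$ by $0$. By \eqref{eq:J}, \eqref{eq:X} and \eqref{eq:Y}, this is a change of $\Or(N^{-3})$.

The edge form $e^{\Sigma_ex^0}\Delta_ep$ is well defined on all edges of $\Omega^\eps$ that do not end at a pole. Indeed, $e^{\Sigma_eX}\Delta_ep$ does not depend on the coordinate or on the branch of $X$. The function $Y$ enters only through $\Delta_eY$. The two terms with cutoffs take the same values on both axes of a quarter and vanish on its other two sides. Finally, suppose that we continue $X$ and $Y$ counterclockwise to the next quarter at $o$. The change of coordinate adds $i\pi/4$ to $X$. It adds $i\pi/4+i\pi c/2$ to $R(0)$ and $i\pi c^*/2$ to $R^*(0)$. Since $c=c^*$ unless $o$ is a pole, it adds $i\pi/4$ to $x^0(o)$ as well.

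\subsection{Consistency}

\begin{lemma}\label{lemCons}
We have $\|\Hi(x^0)\|\le CN^{-2}$, and \eqref{eq:ell} holds with $C_0$ independent of $N$. Both statements hold uniformly if $X$ is replaced by $X+H$, where $H$ ranges over a bounded set of holomorphic functions on a neighborhood of $P$.
\end{lemma}
\begin{proof}
We use only \eqref{eq:X}, so the uniformity is automatic. In Steps 1--3 we consider the faces with $r\ge r_J/4$. For these faces \eqref{eq:dr} holds on all levels, and the sum of $ab/r^2$ over one level is $\Or(1)$.

\emph{Step 1: the first two terms of \eqref{eq:x0}.} The quotients $\delta_1X/a$ and $\delta_2X/(ib)$ are averages of $X'$ over pairs of opposite edges. Taylor expansion at the center of the face therefore gives, uniformly in $a/b$,
\begin{align*}
\frac{\sinh\delta_1X}{a}&=X'+\frac{a^2-3b^2}{24}X'''+\frac{a^2}6X'^3+\Or(d^4r^{-5}),\\
\frac{\sinh\delta_2X}{ib}&=X'+\frac{3a^2-b^2}{24}X'''-\frac{b^2}6X'^3+\Or(d^4r^{-5}).
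\end{align*}
By \eqref{eq:X} we have $X'^3/6-X'''/12=-W+\Or(r^{\beta-3})$. Subtracting the two lines, we get
\[
\Hi(X)=\sqrt{ab}\,\big(-(a^2+b^2)W+\Or(d^2r^{\beta-3}+d^4r^{-5})\big).
\]
By \eqref{eq:mono}, $|T|\le Cd^2r$. If $\langle\cdot\rangle$ denotes the mean over the four vertices, then
\[
\delta_1(TW)=\langle T\rangle\,\delta_1W+a^3\langle W\rangle+\tfrac14(ib)^3(W_1-W_2+W_3-W_4),
\]
and the last bracket is $\Or(abr^{-5})$. There is a symmetric formula for $\delta_2$. Hence
\[
\Lo(TW)=\sqrt{ab}\,\big((a^2+b^2)W+\Or(d^4r^{-5})\big).
\]
Also $|\nabla(\chi_1TW)|\le C\sqrt{ab}\,d^2r^{-3}$. Put $\xi=X+\chi_1TW$. On faces where $\chi_1=1$, inequality \eqref{eq:cubic} now gives
\[
|\Hi(\xi)|\le C\frac{\sqrt{ab}}r\Big(r^\beta\frac{d^2}{r^2}+\frac{d^4}{r^4}\Big).
\]
The other faces have level $0,1,2$ or $J+1$. There $d/r\le C/N$ and $|\Hi(\xi)|\le CN^{-2}\sqrt{ab}/r$. Altogether the norm of $\Hi(\xi)$ is at most
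\[
CN^{-2}+C\sum_{j=0}^{J+1}\big(2^{-\beta j}q_j^2N^{-2}+q_j^4N^{-4}\big)\le CN^{-2},
\]
because $q_j\le(1+j)^2$ and $J=\Or(\log N)$.

\emph{Step 2: the third term.} Multiplication by $s$ interchanges $\delta_1$ and $\delta_2$, up to a common sign. Since $a^*/b^*=b/a$, it follows that
\begin{equation}\label{eq:swap}
|\Lo(s\overline Y)|=\big|\sqrt{b^*/a^*}\,\delta_1Y+i\sqrt{a^*/b^*}\,\delta_2Y\big| .
\end{equation}
On our faces $|p^*|\ge C^{-1}$, so the first three derivatives of $Y$ are bounded. Thus $|\delta(s\overline Y)|\le C/N$ and $|\nabla(s\overline Y)|\le C\sqrt{a^*b^*}$. On levels $j\ge1$, holomorphicity of $Y$ and \eqref{eq:swap} give $|\Lo(s\overline Y)|\le CN^{-2}\sqrt{a^*b^*}$. By \eqref{eq:cubic}, adding $s\overline Y$ to $\xi$ changes $\Hi$ by at most $C(q_j/N)^2\sqrt{a^*b^*}$ on level $j\ge1$, and by at most $C\sqrt{a^*b^*}$ on level $0$. By \eqref{eq:J}, \eqref{eq:dual} and $q_j\le(J+2-j)^2$, the squared norm of this change is at most
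\[
C2^{-J}+CN^{-4}\sum_{j=1}^{J+1}2^{j-J}q_j^4\le CN^{-4}.
\]

\emph{Step 3: the fourth term.} It affects only faces of the core, where $\chi_0=\chi(|w|/N)$ with $w=p/h$. By \eqref{eq:zeta}, the norm of $\nabla(\chi_0\zeta)$ over our faces is $\Or(N^{-2})$. By \eqref{eq:cubic}, the same bound holds for the change in $\Hi$.

\emph{Step 4: the faces with $r<r_J/4$.} We use \eqref{eq:x0core} and put $n=r/h\le N$. We have $\Hi(\Lambda)=0$. At a pole this holds because the edge form of $\Lambda=-\log w$ is $-\Delta_e(1/w)$. Moreover $|\delta\Lambda|\le C/n$. By \eqref{eq:J}, $R-R(0)=\Or(N^{-4})$. Together with \eqref{eq:Y} and \eqref{eq:swap} this gives
\[
|\delta y|\le Cn^2N^{-3},\qquad|\Lo y|\le CN^{-3}.
\]
Now \eqref{eq:cubic} yields $|\Hi(x^0)|\le CN^{-3}$ on each of these $\Or(N^2)$ faces. This completes the bound on $\|\Hi(x^0)\|$.

\emph{Step 5: condition \eqref{eq:ell}.} The estimates above show that $|\delta x^0|\to0$ uniformly for $r\ge r_J/4$, and that $|\delta(x^0-\Lambda)|\to0$ uniformly for $r<r_J/4$. Since $\delta\Lambda\to0$ at infinity, it suffices to check $c_2\ne0$ and $\Re(c_1/c_2)>0$ for $\Lambda$ on each single face. With $A=(\Lambda_3-\Lambda_1)/2$ and $B=(\Lambda_4-\Lambda_2)/2$ we have
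\[
c_{1,2}=\cosh A\cosh B\,(1\mp\tanh A\tanh B).
\]
So it is enough that $|\tanh A|<1$ and $|\tanh B|<1$. At a zero of $Q$, one of $A,B$ is real, and the other is imaginary of modulus less than $\pi/4$. At a pole, $|\tanh A|=|\tanh B|=1/(\sqrt2\,n)$, which is less than $1$ except on the removed face.
\end{proof}

\section{Convergence of the CR-mappings and of the discrete minimal surfaces}\label{secConv}

\subsection{Construction of the CR-mapping}
Let $o_1,\dots,o_n$ be the poles of $g$ in $P$. Choose holomorphic functions $H_1,\dots,H_n$ near $P$, for instance polynomials, that vanish at all these poles and satisfy $\oint_{o_m}2H_l\,dg=1$ for $l=m$ and $0$ otherwise. For $\tau\in\C^n$ with $|\tau|\le1$ put $X_\tau=X+\sum\tau_lH_l$. Since $dg$ has double poles without residues,
\begin{equation}\label{eq:res}
\oint_{o_m}e^{2X_\tau}dp=\tau_m .
\end{equation}

Form $x^0$ with $X_\tau$ in place of $X$. By Lemma~\ref{lemCons} and \eqref{eq:sup}, Lemma~\ref{lemSolve} applies with $M=CN$. We normalize the solution $\phi$ as in Lemma~\ref{lemPoinc}. Then
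\[
\|\nabla\phi\|\le C\eps^2,\qquad\max|\phi|\le C\eps .
\]
The form $\theta_e=e^{\Sigma_e(x^0+\phi)}\Delta_ep$ is closed on all faces that were not removed, and it depends continuously on $\tau$.

For edges that do not end at a zero or pole write
\[
\theta_e=e^{\Sigma_eX_\tau+\mu_e}\Delta_ep,\qquad \mu_e=\Sigma_e(x^0+\phi-X_\tau).
\]
The term $s\overline Y$ contributes $\pm\overline{\Delta_eY}$ to $\mu_e$. So \eqref{eq:x0} and \eqref{eq:dual} show that $|\mu_e|\le C$, and that
\begin{equation}\label{eq:mu1}
|\mu_e|\le C\eps\quad\text{outside any fixed neighborhood of the zeros of }Q .
\end{equation}

Averages of $\mu_e$ are smaller. Let $S$ be a segment of level $j\le J$, that is, one consisting of edges of faces of level $j$. On $S$ we have $\chi_0=0$, $|TW|\le Cq_j^2\eps^2$ and $|e||\Delta_eY|\le C\kappa$. Moreover, \eqref{eq:J} gives
\[
N\kappa\le Cr_J\le Cr_j2^{\beta(j-J)/2}\le C\eps^2r_j^{1-\beta/2}.
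\]
Together with \eqref{eq:trace} we obtain
\begin{equation}\label{eq:mu2}
\sum_{e\subset S}|e|\,\Big(|\mu_e|+\frac{|e|^2}{r_j^2}\Big)\le C\eps^2\,r_j^{1-\beta/2}.
\end{equation}
The expression $e^{\Sigma_eX_\tau}\Delta_ep$ is a symmetric quadrature rule for $\int_ee^{2X_\tau}dp$, with relative error $\Or(|e|^2/r_j^2)$. Hence
\begin{equation}\label{eq:theta}
\sum_{e\subset S}\Big|\theta_e-\int_ee^{2X_\tau}dp\Big|\le C\eps^2\,r_j^{1+2c-\beta/2}.
\end{equation}

Let $\Pi_m(\tau)$ be the period of $\theta$ around $o_m$. We compute it along the boundary of the union of the four quarters at $o_m$, which consists of segments of level $0$. By \eqref{eq:res} and \eqref{eq:theta}, $|\Pi(\tau)-\tau|\le C\eps^2$. Brouwer's theorem, applied to $\tau\mapsto\tau-\Pi(\tau)$, gives $\tau=\Or(\eps^2)$ with $\Pi(\tau)=0$. We fix this $\tau$ and absorb $\Sigma_e(X_\tau-X)$ into $\mu_e$. Then \eqref{eq:mu1}--\eqref{eq:theta} hold with $X$ in place of $X_\tau$.

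Now $\theta$ has a primitive $G$. We normalize it by $G=g$ at the center of one base face, and we put $G=\infty$ at the poles. On a removed face, with the pole as its first vertex, the cross-ratio is
\[
-\frac{G_3-G_4}{G_2-G_3}=\frac1i\,e^{(x^0+\phi)_4-(x^0+\phi)_2}=\frac1i\,\frac{p_2}{p_4}=-1,
\]
because $y=0$ and $\phi$ is constant on the neighbors of the pole. So $G$ is a CR-mapping on all of $\Omega^\eps$. Let $\F^\eps$ be its discrete minimal surface, with $\F^\eps=\F$ at the same center.

\subsection{Proof of Theorem~\ref{thmMain}}
In a quarter, every vertex of a face of level $j\le J$ can be reached from the corner $\ell_1+i\ell_2$ by a path with at most two segments of each level $0,\dots,j$. We sum the errors along such paths. Adjacent quarters share vertices of level $0$, and the number of quarters is fixed. So in each quarter we may assume that the errors in $G$, and later in $\F^\eps$, are $\Or(\eps^2)$ at that corner.

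By \eqref{eq:dW}, on an edge from $z$ to $\tilde z$ we have
\begin{equation}\label{eq:dF}
\Delta_e\F^\eps=\Re\big[e^{-\mu_e}e^{-\Sigma_eX}\rho\big(G(z),G(\tilde z)\big)\Delta_ep\big].
\end{equation}
If $\mu_e$ is replaced by $0$ and $G$ by $g$, this becomes a symmetric quadrature rule for $\Delta_e\F$. On level $j\le J$ its error is $\Or(|e|^3r_j^{\beta-3})$. This includes the quarters at poles, where $e^{-X}$ and $ge^{-X}$ are holomorphic.

\emph{Quarters whose base vertex is not a pole.} Here $|e^{\pm2X}|\le C|p|^{\beta-1}$. Summing \eqref{eq:theta} over the levels gives $|G-g|\le C\eps^2\sum_jr_j^{\beta/2}\le C\eps^2$ outside the core. In the core, $|\theta_e|\asymp|e||p|^{2c}$ with $p$ taken at the midpoint of $e$. By \eqref{eq:x0core} this also holds for the edges at $o$. So $G$ and $g$ vary by $\Or(r_J^\beta)=\Or(\eps^4)$ on the core. Hence $G-g$ and $\No^\eps-\No$ are $\Or(\eps^2)$ on the whole quarter.

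By \eqref{eq:dF} and \eqref{eq:mu2}, a segment of level $j\le J$ now contributes $\Or(\eps^2r_j^{\beta/2})$ to $\F^\eps-\F$. In the core, $|\Delta_e\F^\eps|\le C|e||p|^{-2c}$, so $\F^\eps$ and $\F$ vary by $\Or(r_J^\beta)$. Thus $|\F^\eps-\F|\le C\eps^2$.

\emph{Quarters at a pole.} Here $e^X=e^R/p$ with $R$ holomorphic, and $\Delta_ep/(p(z)p(\tilde z))=\int_ep^{-2}dp$. With \eqref{eq:mu1} this gives $|\theta_e-\Delta_eg|\le C\eps|e||p|^{-2}$ for all edges not ending at $o$. Summation along a monotone path yields
\begin{equation}\label{eq:pole}
|G-g|\le C\eps/|p|,\qquad\text{and hence}\qquad 1+|G|\asymp1+|g|\asymp1/|p| .
\end{equation}
Outside the core, \eqref{eq:theta} also gives $|G-g|\le C\eps^2|p|^{-1-\beta/2}$. Therefore
\[
|\No^\eps-\No|\le C|p|^2|G-g|\le C\eps^2
\]
there. Replacing $G$ by $g$ in \eqref{eq:dF} causes an error $\Or(\eps^2|p|^{-\beta/2}|e|)$. So a segment of level $j\le J$ again contributes $\Or(\eps^2r_j^{\beta/2})$ to $\F^\eps-\F$. In the core, \eqref{eq:pole} shows that $\No^\eps$ and $\No$ are within $\Or(r_J)$ of the north pole and that $|\Delta_e\F^\eps|\le C|e|$. For the edge from $o$ to a neighbor $z$ we use here the limiting form of \eqref{eq:dW},
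\begin{equation}\label{eq:poleedge}
\Delta_e\F^\eps=\Re\big[(\Delta_ep)^2\big(G(z),-iG(z),-1\big)\big].
\end{equation}

This proves (a) at the vertices. The second derivatives of $\F$ and $\No$ with respect to $u,v$ are $\Or(|p|^{\beta-2})$. So their bilinear interpolation has error $\Or(r_j^\beta q_j^2\eps^2)$ on level $j\le J$, and $\Or(r_J^\beta)$ on the core. This completes (a).

Away from the zeros of $Q$, the quadrature error is $\Or(|e|^3)$. The edge estimate in (b) then follows from \eqref{eq:dF} and \eqref{eq:mu1}, together with $G-g=\Or(\eps^2)$ or, at the poles, with \eqref{eq:pole} and \eqref{eq:poleedge}. Finally, the oriented angle of an image quadrilateral at one of its corners is $\pi/2$ plus the imaginary part of a diagonal difference of $x^0+\phi$. Near a zero of $Q$, these imaginary parts have modulus less than $\pi/2$, by Lemma~\ref{lemModel} and Step~5 in the proof of Lemma~\ref{lemCons}. So $G$ is unfolded there. \qed

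\begin{rmk}\label{remJets}
Apart from finitely many constants that do not depend on $\eps$, the construction needs only the derivatives of order at most $C\log N$ of the Bj\"orling data at one point $t_0$.

To see this, take a second base mesh whose disc $P'$ contains $P$ in its interior. As an abstract flat surface it is described by finitely many numbers. These determine, up to rotation, a conformal map $\varsigma$ of its interior onto the unit disc with $\varsigma(t_0)=0$. Write $dg=e^{2E(\varsigma)}\prod_o(\varsigma-\varsigma(o))^{l_o}d\varsigma$, where $o$ runs over the zeros and poles of $dg$ in $P'$ and $l_o$ are their orders. Then $E$ is holomorphic in the unit disc. Its first $n$ Taylor coefficients are determined by the jets of $g$ and $Q$ at $t_0$ of order $n+\Or(1)$, and thus by such a jet of the data. For $n=C\log N$, replacing $E$ by its Taylor polynomial changes $X$ by a holomorphic function of size $\Or(\eps^2)$ near $P$. This is allowed in Lemma~\ref{lemCons}, changes \eqref{eq:res} by $\Or(\eps^2)$, and is absorbed into $\mu_e$. The functions $H_l$ can be taken as polynomials in $\varsigma$.
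\end{rmk}

\subsection{Proof of Theorem~\ref{thmSmooth}}
After a rotation, $g$ has no poles. Then $p$ and $X$ are single-valued and holomorphic on $\D$. Choose the polygon $\partial P$ in the preimage under $p$ of a sufficiently fine square grid, and subdivide $P$ into squares of side $h\asymp\eps$.

For a smooth function $x$, the quotient $\Hi(x)/h$ is a smooth function of $h$ and of the center of the face. It is even in $h$, and at $h=0$ it equals $2\bar\partial x$, where $\bar\partial=\partial/\partial\bar p$. Insert the formal series $X+h^2X_1+h^4X_2+\cdots$ into \eqref{eq:H}. This prescribes $\bar\partial X_l$ as a smooth expression in $X,X_1,\dots,X_{l-1}$ and their derivatives. On a plane domain these equations have smooth solutions. By Borel's lemma there is a smooth function $x^0$ of $(h,z)$ with this Taylor series in $h$. It satisfies $\|\Hi(x^0)\|=\Or(h^n)$ for every $n$.

Lemma~\ref{lemSolve} applies with $M=\sqrt2$. Normalize $\phi$ to vanish at one black and one white vertex. Then $\phi$ and all its difference quotients are $\Or(h^n)$ for every $n$. For each of the two edge directions, $(\theta_e-\Delta_eg)/\Delta_ep$ is therefore $h^2$ times a function of the midpoint whose derivatives are bounded uniformly in $h$, up to an error $\Or(h^n)$. So $G-g$ and all its difference quotients are $\Or(h^2)$. The same follows for $\No^\eps-\No$ by composition with $\sigma$, and for $\F^\eps-\F$ from the symmetric formula \eqref{eq:dW}.

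If $\dot\No_0$ has no zero, then $Q\ne0$ on $[t_-,t_+]$. The compact set $\No_0([t_-,t_+])$ is not the whole sphere. So the hypotheses hold on a thin neighborhood of the interval. \qed

\section{Optimality of the convergence rates}\label{secOpt}
Consider a regular family of meshes and a fixed small coordinate rectangle in $U$, possibly with a zero of $Q$ at one corner. On this rectangle each mesh is a product grid. It has at least $C^{-1}/\eps$ lines in each direction, and there are $\Or(\eps^{-2})$ faces. Hence it has $\Or(1/\eps)$ lines in each direction.

\subsection{Proof of Theorem~\ref{thmOpt}(a)}
By \eqref{eq:W}, $\No_u=\varkappa\F_u$ and $\No_v=-\varkappa\F_v$ with $\varkappa=2/|\F_u|^2$. If $\varkappa$ were constant on an open set, the metric would be flat there, although its curvature is $-\varkappa^2$. So we may choose the rectangle such that one partial derivative of $\varkappa$, say $\varkappa_u$, does not vanish on it. For a horizontal edge, Taylor expansion at the midpoint and $\langle\F_u,\No\rangle=0$ give
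\[
\langle\Delta_e\F,\Sigma_e\No\rangle=\tfrac16|e|^3\big(\langle\F_u,\No_{uu}\rangle-\langle\F_{uu},\No_u\rangle\big)+\Or(|e|^5)=\tfrac16|e|^3\varkappa_u|\F_u|^2+\Or(|e|^5).
\]
Sum this over the $\Or(1/\eps)$ edges of a horizontal mesh line in the rectangle. By H\"older's inequality, the sum has modulus at least $C^{-1}\eps^2$.

On the other hand, $\langle\Delta_e\F^\eps,\Sigma_e\No^\eps\rangle=0$ by \eqref{eq:dW}. Let $\eta$ be the largest error in positions and normals. In the difference of the two sums, the terms that are linear in the errors add up to $\Or(\eta)$, after summation by parts. The quadratic terms add up to $\Or(\eta^2/\eps)$. Hence $\eta+\eta^2/\eps\ge C^{-1}\eps^2$, which proves the claim. \qed

\subsection{Proof of Theorem~\ref{thmOpt}(b)}
Fix a small $\ell>0$. On each of the $2k+4$ rays from $o$ take the last vertex with $|p|\le\ell$, where $p(o)=0$. These vertices span $2k+4$ rectangles, whose union is a disc $B$ consisting of faces. Its boundary has $\Or(1/\eps)$ edges and lies in a fixed compact set $A$ without zeros of $Q$ or poles of $g$.

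Let $\eta$ be the left side of the asserted inequality. We may assume $\eta\le\eps$. The real linear map $w\mapsto\Re[w\rho(g,g)]$ is injective. So by \eqref{eq:W} and \eqref{eq:dW}, every edge $e$ of $\partial B$ with midpoint $m_e$ satisfies
\begin{equation}\label{eq:alpha}
\alpha_e:=\frac{\Delta_eG}{\Delta_ep}=g'(m_e)\big(1+\Or(\eta+\eps^2)\big).
\end{equation}
If $G$ takes the value $\infty$ in $B$, we first compose it with a M\"obius transformation so close to the identity that \eqref{eq:alpha} persists.

Color the vertices so that $o$ is black. For a corner $z$ of a face, let $\Theta=\alpha_e/\alpha_{\tilde e}$, where $e$ and $\tilde e$ are the edges of the positively oriented face that enter and leave $z$. The cross-ratio equation says that the product of $\Theta$ over the two white corners of a face is $1$. The product over the four corners at an interior white vertex is also $1$, because $p$ is a coordinate near that vertex. At a white vertex $z$ of $\partial B$, the product over the corners in $B$ is $\Theta_z=\alpha_e/\alpha_{\tilde e}$, where now $e$ and $\tilde e$ are the edges of $\partial B$ that enter and leave $z$. By \eqref{eq:alpha}, $\Theta_z=1+\Or(\eps)$. With principal logarithms we conclude that
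\begin{equation}\label{eq:obstr}
\sum_{z\in\partial B\text{ white}}\log\Theta_z\in2\pi i\Z .
\end{equation}

If $G$ is unfolded, then $|\arg\Theta|<\pi/2$ at every corner. A face has two white corners, an interior white vertex has four corners, and a boundary vertex has at most three. So the three product relations hold also for the principal logarithms, and the sum in \eqref{eq:obstr} is $0$.

On the other hand, \eqref{eq:alpha} gives
\[
\log\Theta_z=-\frac12\int_{e\cup\tilde e}d\log g'+\Or(\eta+\eps^2).
\]
Near $o$ the function $g'$ is $p^{k/(k+2)}$ times a nonvanishing holomorphic function, and $\arg p$ increases by $(k+2)\pi$ along $\partial B$. So the sum in \eqref{eq:obstr} equals
\[
-\frac{i\pi k}2+\Or\Big(\frac\eta\eps+\eps\Big).
\]
Under either hypothesis of the theorem, the error term must have modulus at least $\pi/2$. Therefore $\eta\ge C^{-1}\eps$. \qed

\begin{thebibliography}{99}

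\bibitem{AB00} S.~I.~Agafonov and A.~I.~Bobenko, Discrete $Z^\gamma$ and Painlev\'e equations, \emph{Internat. Math. Res. Notices} 2000, no.~4, 165--193.

\bibitem{BKP79} I.~Babu\v{s}ka, R.~B.~Kellogg and J.~Pitk\"aranta, Direct and inverse error estimates for finite elements with mesh refinements, \emph{Numer. Math.} 33 (1979), 447--471.

\bibitem{BHS06} A.~I.~Bobenko, T.~Hoffmann and B.~A.~Springborn, Minimal surfaces from circle patterns: geometry from combinatorics, \emph{Ann. of Math.} 164 (2006), 231--264.

\bibitem{BI16} A.~I.~Bobenko and A.~Its, The asymptotic behaviour of the discrete holomorphic map $Z^a$ via the Riemann--Hilbert method, \emph{Duke Math. J.} 165 (2016), 2607--2682.

\bibitem{BMS05} A.~I.~Bobenko, C.~Mercat and Yu.~B.~Suris, Linear and nonlinear theories of discrete analytic functions. Integrable structure and isomonodromic Green's function, \emph{J. Reine Angew. Math.} 583 (2005), 117--161.

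\bibitem{BP96} A.~I.~Bobenko and U.~Pinkall, Discrete isothermic surfaces, \emph{J. Reine Angew. Math.} 475 (1996), 187--208.

\bibitem{BP99} A.~I.~Bobenko and U.~Pinkall, Discretization of surfaces and integrable systems, in: \emph{Discrete Integrable Geometry and Physics}, Oxford Univ. Press, 1999, 3--58.

\bibitem{Bu08} U.~B\"ucking, Approximation of conformal mappings by circle patterns, \emph{Geom. Dedicata} 137 (2008), 163--197.

\bibitem{BM16} U.~B\"ucking and D.~Matthes, Constructing solutions to the Bj\"orling problem for isothermic surfaces by structure preserving discretization, in: \emph{Advances in Discrete Differential Geometry}, Springer, 2016.

\bibitem{BM24} U.~B\"ucking and D.~Matthes, Solution of the Bj\"orling problem by discrete approximation, arXiv:2403.13540.

\bibitem{DHKW92} U.~Dierkes, S.~Hildebrandt, A.~K\"uster and O.~Wohlrab, \emph{Minimal Surfaces I}, Springer, 1992.

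\bibitem{KS04} G.~Kozma and E.~Schreiber, An asymptotic expansion for the discrete harmonic potential, \emph{Electron. J. Probab.} 9 (2004), 1--17.

\bibitem{Ma05} D.~Matthes, Convergence in discrete Cauchy problems and applications to circle patterns, \emph{Conform. Geom. Dyn.} 9 (2005), 1--23.

\bibitem{Me08} C.~Mercat, Discrete Riemann surfaces, arXiv:0802.1612.

\bibitem{Sch97} O.~Schramm, Circle patterns with the combinatorics of the square grid, \emph{Duke Math. J.} 86 (1997), 347--389.

\bibitem{Sk13} M.~Skopenkov, The boundary value problem for discrete analytic functions, \emph{Adv. Math.} 240 (2013), 61--87.

\bibitem{St84} K.~Strebel, \emph{Quadratic Differentials}, Springer, 1984.

\end{thebibliography}

\end{document}
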